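# A short proof of the Church–Farb–Putman vanishing theorem for $\mathrm{SL}_n(\mathbb Z)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng recently proved the conjecture of Church, Farb and Putman that $H^{\binom n2-i}(\mathrm{SL}_n(\mathbb Z);\mathbb Q)=0$ for $0\le i<n-1$. We give a shorter proof which treats all cuspidal supports at once. We filter the automorphic forms with a given support by sets of cuts, and group the graded pieces so that central zeros of $L$-functions cancel in every intertwining operator that is needed. Each group is then an induced module, and a single count bounds its cohomological degree. The proof uses neither the kernels of Eisenstein coefficient maps, nor Franke's complex of compact duals, nor the Chenevier–Lannes classification.

## 1. Introduction

### 1.1. Background

Put $\Gamma_n=\mathrm{SL}_n(\mathbb Z)$ and $N_n=\binom n2$. The symmetric space of $\mathrm{SL}_n(\mathbb R)$ has dimension $d_n=N_n+n-1$, but by Borel–Serre [BS] the rational cohomology of $\Gamma_n$ already vanishes above degree $N_n$. Church, Farb and Putman [CFP, Conjecture 2] predicted that it vanishes in $n-1$ further degrees.

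### 1.2. Main result and previous work

**Theorem 1.1.** *If $n\ge2$ and $0\le i<n-1$, then $H^{N_n-i}(\Gamma_n;\mathbb Q)=0$.*

The cases $i=0,1,2$ are due to Lee–Szczarba [LS], Church–Putman [CP] and Brück–Miller–Patzt–Sroka–Wilson [BMPSW]. The full theorem is due to Deng [D1], whose proof is the only earlier one we know. The analogous statement fails over several Euclidean quadratic rings [BMP], so some arithmetic of $\mathbb Z$ has to enter.

Deng obtains the trivial cuspidal support from Franke's computation [F2]. He splits any other support into components and treats these by cases, using the classification of level-one cusp forms of motivic weight at most 22 [CL]. Three kinds of components require a long analysis of the kernel of an Eisenstein coefficient map, which depends on orders of vanishing at $s=\frac12$. The proof below omits all of these steps.

Several of its ideas come from [D1]:

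- the reduction to automorphic forms and the use of the complementary degree;
- the estimate of Kostant lengths by a depth function;
- the exchange of a character with a cusp form whose weights surround it;
- cuts in an interval of characters, with a loss of two degrees for each forbidden cut.

The cancellation in Section 5 is a form of the one in [F2]; see also [D2, §2.2]. Lemma 3.2 follows Mestre's method [Me], which Fermigier [Fe] applied to cuspidal cohomology. We assume no result of [D1], [D2], [F2] or [CL]. The main new points are Proposition 4.4, Lemma 6.1 and the uniform count that they permit.

### 1.3. The automorphic framework

As in [D1], we rely on two general theorems of Franke [F1]: automorphic forms compute cohomology, and they are spanned by derivatives of Eisenstein series induced from the discrete spectrum. We also use the description of that spectrum by Mœglin–Waldspurger, the cohomology of Speh representations, and the basic properties of standard $L$-functions and intertwining operators. Each input is stated where it is first needed.

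### 1.4. The degree bound

The proof has three steps.

1. *Filter by cuts.* A cuspidal support is a union of chains $\rho,\rho|\det|,\dots$. Cutting these chains gives the data for Eisenstein series. Constant terms are triangular with respect to inclusion of sets of cuts, and this gives a filtration.
2. *Group the graded pieces.* We fix all cuts except those between two characters whose midpoint is not the centre of a cuspidal factor. The resulting subquotient is induced from Speh representations and from modules attached to intervals of characters.
3. *Count.* An interval with $p$ permitted cuts contributes at least $2p+1$ to the complementary degree. The weights of a level-one cusp form are spread widely enough to pay for the forbidden cuts.

### 1.5. Organization of the paper

Section 2 restates the theorem as a bound on relative Lie algebra homology. Section 3 gives two estimates for Speh representations. Section 4 constructs the filtration, and Section 5 treats intervals of characters. Section 6 proves Theorem 1.1.

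## 2. Cohomological and automorphic setup

### 2.1. The complementary degree

A *module* is a $(\mathfrak{gl}_n,\mathrm O_n)$-module for some $n$. Let $S$ be a set of $n$ distinct real numbers. A module *has weights $S$* if each vector is killed by a power of the maximal ideal of $Z(U(\mathfrak{gl}_n))$ with Harish-Chandra parameter $S$. For example, $|\det|^{(n-1)/2}$ has weights
$$U_n=\{0,1,\dots,n-1\}.$$
We write $V_1\times\dots\times V_s$ for normalized induction from a block upper triangular parabolic $P$, and $\delta_P$ for the modulus character. We put
$$\widehat V=V\otimes\mathbb C[\log|\det|].$$

Relative Lie algebra homology $H_j(\mathfrak g,K;V)$ is the homology of $(\bigwedge^\bullet(\mathfrak g/\mathfrak k)\otimes V)_K$. Let $\mathrm{sgn}$ be the sign of the determinant. Poincaré duality [KV, Chapter III] reads
$$H_j(\mathfrak{sl}_n,\mathrm O_n;V)\cong H^{d_n-j}(\mathfrak{sl}_n,\mathrm O_n;V\otimes\mathrm{sgn}^{n+1}).\tag{2.1}$$
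Define the *complementary degree*
$$\mu(V)=\inf\{j: H_j(\mathfrak{gl}_n,\mathrm O_n;V\otimes F)\ne0\text{ for some irreducible finite-dimensional }F\},$$
with $\inf\varnothing=\infty$. By Wigner's lemma, if $V$ has weights $S$ then only $F$ with weights $-S$ can contribute. If $S$ is an interval of integers, then $F=\varepsilon|\det|^t$ with $\varepsilon\in\{1,\mathrm{sgn}\}$. In that case $\mu_\varepsilon(V)$ denotes the infimum with $\varepsilon$ fixed.

**Lemma 2.1.**

(i) *If $0\to V'\to V\to V''\to0$ is exact, then*
$$\mu(V)\ge\min(\mu(V'),\mu(V'')),\qquad \mu(V')\ge\min(\mu(V),\mu(V'')-1).$$

(ii) *If the centre of $\mathfrak{gl}_n$ acts on $V$ by a character, then $\mu(\widehat V)-1$ is the least $j$ such that $H_j(\mathfrak{sl}_n,\mathrm O_n;V\otimes F)\neq0$ for some $F$.*

(iii) *If $V_1,\dots,V_s$ have pairwise disjoint weight sets $S_1,\dots,S_s\subset\mathbb Z$, then*
$$\mu(V_1\times\dots\times V_s)\ge\sum_a\mu(V_a)+\sum_{a<b}\#\{(x,y)\in S_a\times S_b:x<y\}.$$

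*Parts* (i) *and* (ii) *also hold with $\varepsilon$ fixed. So does* (iii) *when $S_1>\dots>S_s$ are adjacent intervals.*

*Proof.* Part (i) is the long exact sequence. For (ii), the operator $c+d/dy$ on $\mathbb C[y]$ is surjective, with kernel $\mathbb C$ if $c=0$ and zero otherwise. So the centre contributes only in degree one, and it does so once $F$ is suitably twisted.

For (iii), let $\mathfrak p$ be the Lie algebra of $P$, let $\mathfrak n$ be its nilradical, and put $K_P=\mathrm O_n\cap P$. Shapiro's lemma [BW, III.2] and duality identify the homology in question with
$$H_j\bigl(\mathfrak p,K_P;(V_1\boxtimes\dots\boxtimes V_s)\otimes\delta_P^{-1/2}\otimes F\bigr).\tag{2.2}$$
By Kostant's theorem [BW, III.3], the module $\delta_P^{-1/2}\otimes H_\bullet(\mathfrak n;F)$ has at most one irreducible summand with weights $(-S_1,\dots,-S_s)$. Its degree is the number of pairs in (iii). The other summands contribute nothing, by Wigner's lemma. The Hochschild–Serre spectral sequence and the Künneth formula now give the bound. For decreasing adjacent intervals the summand is $\delta_P^{-1/2}\otimes F$, which has the same $\varepsilon$ on every block. ∎

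### 2.2. Automorphic forms and the comparison theorem

For a set $S$ of $n$ integers, let $\mathcal A(S)$ be the module of automorphic forms on $\mathrm{GL}_n(\mathbb Q)\backslash\mathrm{GL}_n(\mathbb A)/\mathrm{GL}_n(\widehat{\mathbb Z})$ with weights $S$. We impose no central character. Thus $\mathcal A(S)=\widehat V$, where $V$ is the subspace on which the positive real scalars act by a character. All automorphic representations below have level one, and we identify them with their spaces of $\mathrm{GL}_n(\widehat{\mathbb Z})$-fixed vectors.

For $S=U_n$, Franke's comparison theorem [F1, Theorem 18] states that
$$H^q(\mathrm{GL}_n(\mathbb Z);\varepsilon)\cong H^q(\mathfrak{sl}_n,\mathrm O_n;V\otimes\varepsilon).$$
Summing over $\varepsilon$ and using (2.1), we get
$$H^{N_n-i}(\Gamma_n;\mathbb C)\cong\bigoplus_\varepsilon H_{n-1+i}(\mathfrak{sl}_n,\mathrm O_n;V\otimes\varepsilon).$$
By Lemma 2.1(ii), Theorem 1.1 therefore follows from
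$$\mu(\mathcal A(U_n))\ge 2n-1.\tag{2.3}$$

## 3. Speh representations and cohomological degrees

### 3.1. Cuspidal factors and segments

A *cuspidal factor* of rank $k$ is a level-one cuspidal representation $\rho$ of $\mathrm{GL}_k(\mathbb A)$ whose weights are distinct integers. Write $\rho=\tau|\det|^c$, where $\tau$ has trivial central character. The *centre* $c=c(\rho)$ is the mean of the weights of $\rho$. If $k=1$, then $\rho=|\cdot|^c$ with $c\in\mathbb Z$, and we call $\rho$ a *character*.

Let $\lambda_1<\dots<\lambda_k$ be the weights of $\tau$. By Clozel's purity lemma [Cl, Lemme 4.9], they are symmetric about $0$, and $\tau_\infty$ is induced from the discrete series of $\mathrm{GL}_2(\mathbb R)$ with weights $\pm\lambda_i\neq0$, together with a character of order at most two if $k$ is odd. In particular $c$ and the $\lambda_i$ lie in $\frac12\mathbb Z$. Put
$$h=\lfloor k/2\rfloor,\qquad \beta=\lfloor k^2/4\rfloor,\qquad W=\sum_{i=1}^k|\lambda_i|.$$

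A *segment* of rank $k$ and length $\ell$ is a set
$$\Delta=\{\rho,\rho|\det|,\dots,\rho|\det|^{\ell-1}\}$$
of cuspidal factors of rank $k$ with pairwise disjoint weights. Its centre $c(\Delta)$ is the mean of their centres. The union $B(\Delta)$ of their weights consists of $k$ disjoint *strings* of $\ell$ consecutive integers. The $i$-th string has midpoint $c(\Delta)+\lambda_i$.

Let $J(\Delta)\subset\mathcal A(B(\Delta))$ be the Speh representation with cuspidal support $\Delta$. For $k=1$ it is a power of $|\det|$. We use two facts from [Ja] and [MW1].

- **(S1)** The $J(\Delta)$ are exactly the level-one automorphic representations with distinct integer weights that are, up to twist, square-integrable modulo the centre. Each occurs once.
- **(S2)** In the cuspidal constant term of $J(\Delta)$, the factors occur only in increasing order. This constant term embeds $J(\Delta)$ in $\rho\times\rho|\det|\times\dots\times\rho|\det|^{\ell-1}$.

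**Lemma 3.1.** *If $k\geq2$, then $\mu(\widehat J(\Delta))\ge1+\beta\ell(\ell+1)/2$.*

*Proof.* Up to twist, $J(\Delta)$ is a cohomologically induced module $A_{\mathfrak q}(\lambda)$ with Levi subgroup $\mathrm{GL}_\ell(\mathbb C)^h\times\mathrm{GL}_\ell(\mathbb R)^{k-2h}$; see [Sp] and [NP, §9]. By [VZ, Theorem 5.5] and (2.1), its $(\mathfrak{sl}_{k\ell},\mathrm O_{k\ell})$-homology with any $F$ vanishes below half the codimension of the symmetric space of this subgroup. That number is
$$\frac12\left(\binom{k\ell+1}2-h\ell^2-(k-2h)\binom{\ell+1}2\right)=\beta\ell^2-h\binom\ell2\ge\beta\binom{\ell+1}2 .$$
Now apply Lemma 2.1(ii). ∎

### 3.2. A lower bound for the weights

Let $k\ge2$. The completed standard $L$-function $\Lambda(s,\tau)$ is entire and bounded in vertical strips, and it has a functional equation of conductor one [GJ]. Its zeros lie in $0<\operatorname{Re}s<1$ [JS]. Its gamma factor is
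$$\prod_{\lambda_i>0}\Gamma_{\mathbb R}(s+\lambda_i)\Gamma_{\mathbb R}(s+\lambda_i+1),$$
multiplied by $\Gamma_{\mathbb R}(s)$ or $\Gamma_{\mathbb R}(s+1)$ when $k$ is odd.

**Lemma 3.2.** *A cuspidal factor of rank $k\ge2$ satisfies $W+\beta\ge6k-2$. If its centre is not an integer, then $W+\beta\ge6k$.*

*Proof.* Put
$$g(x)=\max\Bigl(0,1-\frac{|x|}{\log2}\Bigr),\qquad\phi(x)=\frac{g(x)}{\cosh(x/2)},\qquad \widetilde\phi(s)=\int_{\mathbb R}\phi(x)e^{(s-1/2)x}\,dx .$$
On the lines $\operatorname{Re}s=0$ and $\operatorname{Re}s=1$, the real part of $\widetilde\phi$ is the Fourier transform of $g$, which is nonnegative. As $\widetilde\phi$ is bounded between these lines, $\operatorname{Re}\widetilde\phi\ge0$ on the whole strip.

Apply Weil's explicit formula [Me, §I.2] to $\Lambda(s,\tau)$ and $\phi$. No prime contributes, since $\phi(x)=0$ for $|x|\ge\log2$. The formula thus says that the sum of $\widetilde\phi$ over the zeros equals the sum, over the factors $\Gamma_{\mathbb R}(s+a)$, of
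$$A(a)=-\log\pi+\int_0^\infty\Bigl(\frac{e^{-2x}}x-\frac{\phi(x)e^{(1/2-a)x}}{\sinh x}\Bigr)dx .$$
Hence the latter sum is nonnegative.

Let $\psi=\Gamma'/\Gamma$. Gauss's integral for $\psi$ gives
$$\bar A(a):=\frac{A(a)+A(a+1)}2=\psi\Bigl(\frac{a+1}2\Bigr)-\log\pi+\int_0^\infty\frac{1-g(x)}{\sinh x}e^{-ax}\,dx .$$
Since $1-g(x)\le x/\log2$, the last integral is at most $1/(a\log2)$. Therefore
$$\bar A(9/2)\le\psi(11/4)-\log\pi+\frac2{9\log2}<0.819-1.144+0.321<0 .$$

Both $A$ and $\bar A$ are increasing and concave, because $\phi\ge0$. Put $\kappa=k-2h\in\{0,1\}$. Using $A(0)\le A(1)\le\bar A(1)$ and Jensen's inequality, we find
$$0\le\sum_{\lambda_i\ne0}\bar A(|\lambda_i|)+\kappa\bar A(1)\le k\,\bar A\Bigl(\frac{W+\kappa}k\Bigr).$$
So $W+\kappa>9k/2$. As $\beta=(k^2-\kappa)/4$, this says
$$W+\beta-6k>\frac{(k-3)^2-9-5\kappa}4 .$$

If $k$ is odd, the right side is at least $-7/2$. The $\lambda_i$ are then integers, so $W$ and $\beta=h(h+1)$ are even, and the left side is at least $-2$. If $k$ is even, the right side is at least $-2$. Finally, if the centre is not an integer, then $k$ is even and every $2\lambda_i$ is odd. In this case $W\equiv h\equiv\beta\pmod 2$, so the left side is an even integer greater than $-2$. ∎

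## 4. Constant terms and the filtration by cuts

### 4.1. Eisenstein series

A *support* $\mathfrak c$ is a finite set of cuspidal factors with pairwise disjoint weights. The decomposition by cuspidal support ([MW2, III.3], [FS, Theorem 1.4]) is
$$\mathcal A(S)=\bigoplus_{\mathfrak c}\mathcal A_{\mathfrak c},$$
where $\mathfrak c$ runs over the supports whose weights partition $S$.

Fix $\mathfrak c$. A *link* is a subset $\{\rho,\rho|\det|\}$ of $\mathfrak c$. Let $\mathcal L$ be the set of links. They arrange $\mathfrak c$ into disjoint chains. Removing a set $X\subseteq\mathcal L$ of *cuts* breaks the chains into segments $\Delta_1,\dots,\Delta_s$, the *segments of $X$*. We list them in the *standard order*: by decreasing centre, with ties broken by decreasing largest weight. Put
$$\mathcal M_X=\widehat J(\Delta_1)\times\dots\times\widehat J(\Delta_s).$$

Let $y_a$ be $\log|\det|$ of the $a$-th Levi block in the Iwasawa decomposition. For $f\in J(\Delta_1)\times\dots\times J(\Delta_s)$ and $z\in\mathbb C^s$, put $f_z=fe^{\sum z_ay_a}$, and let $E(f,z)$ be the meromorphically continued Eisenstein series of $f_z$. The module $\mathcal M_X$ consists of the finite sums of functions $fy^\alpha=\partial_z^\alpha f_z|_{z=0}$.

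Fix a generic $v$ in the hyperplane $\sum_a|B(\Delta_a)|v_a=0$. Define Franke's *main value* map $E_X:\mathcal M_X\to\mathcal A_{\mathfrak c}$ by
$$E_X(fy^\alpha)=\text{the coefficient of }t^0\text{ in the Laurent expansion of }(\partial_z^\alpha E)(f,tv).$$
This map is $\mathrm O_n$-equivariant. It need not be $\mathfrak{gl}_n$-equivariant.

**Theorem 4.1** (Franke). $\mathcal A_{\mathfrak c}=\sum_{X\subseteq\mathcal L}E_X(\mathcal M_X)$.

Indeed, by [F1, Theorem 14] the forms satisfying a given growth bound have a finite filtration whose quotients are spanned by main values of derivatives of Eisenstein series. These series are induced from square-integrable data with exponent in the closed positive chamber, and one datum from each Weyl orbit suffices. By (S1), the orbits with support $\mathfrak c$ correspond to the sets $X$. We use nothing else about Franke's filtration.

### 4.2. Triangularity

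Let $\mathbf c=(\mathfrak c_1,\dots,\mathfrak c_r)$ be an ordered partition of $\mathfrak c$. Take the constant term along the corresponding standard parabolic, and project to the indicated cuspidal support on each block. This gives a map of modules
$$\mathrm{CT}_{\mathbf c}:\mathcal A_{\mathfrak c}\to\mathcal A_{\mathfrak c_1}\times\dots\times\mathcal A_{\mathfrak c_r}.$$
These maps are transitive under refinement of $\mathbf c$. We say that $\mathbf c$ *descends* at a link $\{\rho,\rho|\det|\}$ if $\rho|\det|$ lies in a strictly earlier part than $\rho$.

**Lemma 4.2.** *Let $E(f,z)$ be an Eisenstein series attached to $Y\subseteq\mathcal L$. Let $\theta$ be the operation of applying some $\partial_z^\alpha$ and then taking some Laurent coefficient along $z=tv$.*

(i) *If $\mathbf c$ descends at a link outside $Y$, then $\mathrm{CT}_{\mathbf c}\,\theta(E(f,z))=0$.*

(ii) *If $\mathbf c$ is the list of segments of $Y$ permuted by $w$, then $\mathrm{CT}_{\mathbf c}\,\theta(E(f,z))=\theta(M(w,z)f_z)$, where $M(w,z)$ is the standard intertwining operator.*

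*Proof.* The constant term formula [BL, §6.10] is a sum over double cosets of Weyl groups. In each term, one takes the constant term of every $J(\Delta_a)$ along a standard parabolic with $r$ blocks, some possibly empty. An intertwining operator moves all the $b$-th blocks into the $b$-th block of the target Levi subgroup, and an Eisenstein series is formed there.

By (S2), a nonzero term comes from dividing each $\Delta_a$, in increasing order, into $r$ consecutive pieces. After applying $\theta$, its cuspidal support on the $b$-th block is the union of the $b$-th pieces. Such a partition cannot descend at a link inside some $\Delta_a$, which proves (i). In (ii), the only term with support $\mathbf c$ keeps each $\Delta_a$ whole, and it equals $M(w,z)f_z$. ∎

Write $\mathrm{CT}_X$ for the map attached to the segments of $X$ in standard order. This partition descends at every link in $X$. Hence
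$$\mathrm{CT}_XE_X=\mathrm{id}_{\mathcal M_X},\qquad \mathrm{CT}_XE_Y=0\quad\text{unless }X\subseteq Y.\tag{4.1}$$
A family $\mathcal U$ of subsets of $\mathcal L$ is a *down-set* if it is closed under taking subsets.

**Proposition 4.3.** *For every down-set $\mathcal U$,*
$$\mathcal A_{\mathfrak c}(\mathcal U):=\bigoplus_{Y\in\mathcal U}E_Y(\mathcal M_Y)=\bigcap_{X\notin\mathcal U}\ker\mathrm{CT}_X .$$
*In particular, the sum is direct and is a submodule.*

*Proof.* Let $\varphi=\sum_YE_Y(\xi_Y)$. If $X$ is maximal among the sets with $\xi_X\ne0$, then $\mathrm{CT}_X\varphi=\xi_X\neq0$ by (4.1). So the sum is direct. If $\xi_Y\neq0$ for some $Y\notin\mathcal U$, we can choose such an $X$ containing $Y$, and then $X\notin\mathcal U$. With Theorem 4.1 this proves $\supseteq$. The inclusion $\subseteq$ follows directly from (4.1). ∎

When $\mathcal U$ consists of all subsets of $Z\subseteq\mathcal L$, we denote this submodule by $\mathcal A_{\mathfrak c}^Z$. Thus $Z$ is the set of permitted cuts.

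### 4.3. Induced subquotients

Let $X\subseteq Z\subseteq\mathcal L$, and let $\Delta_1,\dots,\Delta_s$ be the segments of $X$ in standard order. For $Y\supseteq X$, let $Y_a$ be the set of links of $Y$ inside $\Delta_a$. The *grouped order* on the segments of $Y$ lists those inside $\Delta_1$ in standard order, then those inside $\Delta_2$, and so on. It also descends at every link in $Y$. Let $w_Y$ be the permutation from the standard order to the grouped order.

Call $(X,Z)$ *admissible* if, whenever $X\subseteq Y\subseteq Z$, the operator $M(w_Y,z)$ is holomorphic and bijective at $z=0$. Here it is regarded as a map between the two products of the Speh representations attached to $Y$.

**Proposition 4.4.** *Let $(X,Z)$ be admissible. Let $\mathcal U\subset\mathcal U'$ be down-sets with $\mathcal U'\setminus\mathcal U=\{Y:X\subseteq Y\subseteq Z\}$. Then $\mathrm{CT}_X$ induces an isomorphism of modules*
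$$\mathcal A_{\mathfrak c}(\mathcal U')/\mathcal A_{\mathfrak c}(\mathcal U)\cong\mathcal A_{\Delta_1}^{Z_1}\times\dots\times\mathcal A_{\Delta_s}^{Z_s}.$$

*Proof.* Put $\mathcal B=\mathcal A_{\Delta_1}\times\dots\times\mathcal A_{\Delta_s}$, and put $\mathcal M'_Y=\mathcal M_{Y_1}\times\dots\times\mathcal M_{Y_s}$ for $Y\supseteq X$. Realize induced modules as spaces of functions on $\mathrm O_n$. Applying $\bigotimes_aE_{Y_a}$ and $\bigotimes_a\mathrm{CT}_{Y_a}$ to their values gives maps $E'_Y:\mathcal M'_Y\to\mathcal B$ and $\mathrm{CT}'_Y$. They satisfy (4.1), and the images of the $E'_Y$ span $\mathcal B$. So Proposition 4.3 holds for $\mathcal B$, with the same proof.

Since $X\notin\mathcal U$, the map $\mathrm{CT}_X$ kills $\mathcal A_{\mathfrak c}(\mathcal U)$. We must show that it gives a bijection
$$\bigoplus_{X\subseteq Y\subseteq Z}E_Y(\mathcal M_Y)\longrightarrow\bigoplus_{X\subseteq Y\subseteq Z}E'_Y(\mathcal M'_Y).$$

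By transitivity, $\mathrm{CT}'_{Y'}\mathrm{CT}_X$ is the constant term for the segments of $Y'$ in grouped order. By Lemma 4.2(i), it kills $E_Y(\mathcal M_Y)$ unless $Y'\subseteq Y$. Hence $\mathrm{CT}_X$ maps $E_Y(\mathcal M_Y)$ into the sum of the $E'_{Y'}(\mathcal M'_{Y'})$ with $X\subseteq Y'\subseteq Y$.

Our map is thus triangular, with diagonal entries $\mathrm{CT}'_Y\mathrm{CT}_XE_Y:\mathcal M_Y\to\mathcal M'_Y$. By Lemma 4.2(ii), such an entry is
$$fy^\alpha\longmapsto\partial_z^\alpha\bigl(M(w_Y,z)f_z\bigr)\big|_{z=0}=(M(w_Y,0)f)\,y^{w_Y\alpha}+\text{terms of lower degree in }y .$$
It is bijective by admissibility. ∎

### 4.4. Exchanging two segments

**Lemma 4.5.** *Let $I=\{|\cdot|^a,\dots,|\cdot|^b\}$ be a segment of characters and $\Delta$ a segment of even rank. Suppose that*

(i) *the integers $a,\dots,b$ lie strictly between the two middle weights of every $\rho\in\Delta$;*

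(ii) *the set $\{c(\rho):\rho\in\Delta\}$ contains both or neither of $a-\frac12$ and $b+\frac12$.*

*Then the standard intertwining operator $J(I)|\det|^u\times J(\Delta)\to J(\Delta)\times J(I)|\det|^u$ and its inverse are holomorphic at $u=0$.*

*Proof.* The inverse is the standard operator in the opposite direction. Embed $J(I)$ and $J(\Delta)$ as in (S2). Both operators are then restrictions of the corresponding operators between products of cuspidal factors, so it suffices to treat those.

The forward operator is a composite of exchanges, one for each $|\cdot|^x\in I$ and each $\rho=\tau|\det|^c\in\Delta$. On level-one vectors, such an exchange is a nonzero constant times
$$\frac{\Lambda(x-c+u,\tau^\vee)}{\Lambda(x-c+1+u,\tau^\vee)}\,N(x-c+u),$$
where $N$ is the normalized operator at the real place [MW1, I.1 and II.1].

In turn, $N(t)$ is a composite of normalized operators $|\cdot|^t\times D\to D\times|\cdot|^t$, where $D$ is a discrete series with weights $\pm\lambda_i$. At $t=x-c$ we have $|t|<|\lambda_i|$ by (i). Both induced representations are then irreducible by Speh's criterion; see [Pr, Theorem 2]. A normalized operator with tempered data is holomorphic and nonzero on the closed positive chamber [Ar, §§2–3]. If $t\geq0$, our operator is therefore holomorphic and bijective at $t$. If $t\le0$, the same holds for its inverse. So $N^{\pm1}$ is holomorphic at $x-c$.

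The product of the scalar factors telescopes to
$$\prod_{\rho\in\Delta}\frac{\Lambda(a-c(\rho)+u,\tau^\vee)}{\Lambda(b+1-c(\rho)+u,\tau^\vee)} .$$
The only possible zero of $\Lambda(s,\tau^\vee)$ in $\frac12\mathbb Z$ is $\frac12$. At $u=0$ this argument occurs in the numerator when $c(\rho)=a-\frac12$, and in the denominator when $c(\rho)=b+\frac12$. By (ii), the product has neither a zero nor a pole at $u=0$. ∎

## 5. Cuts in an interval of characters

Let $\mathfrak c$ be a segment of $m$ characters. Number its links $1,\dots,m-1$ from the top. We write $\mathcal A_m^Z$ for $\mathcal A_{\mathfrak c}^Z$ and $\mathcal A_m$ for $\mathcal A_{\mathfrak c}$, suppressing the twist by a power of $|\det|$.

Every pair $(X,Z)$ is now admissible, since $w_Y=1$. For $i\notin Z$, Proposition 4.4 gives an exact sequence
$$0\to\mathcal A_m^Z\to\mathcal A_m^{Z\cup\{i\}}\to\mathcal A_i^{Z'}\times\mathcal A_{m-i}^{Z''}\to0,\tag{5.1}$$
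where $Z'$ and $Z''$ are the parts of $Z$ before and after $i$.

We recall the cohomology of $\mathrm{SU}_m/\mathrm{SO}_m$; see [Bo, §10]. In our notation,
$$H^\bullet(\mathfrak{sl}_m,\mathrm O_m;\mathbb C)=\textstyle\bigwedge(x_q:3\le q\le m,\ q\text{ odd}),\qquad\deg x_q=2q-1 .$$
The space $H^\bullet(\mathfrak{sl}_m,\mathrm O_m;\mathrm{sgn})$ is zero for odd $m$. For even $m$ it is free over this algebra on the Euler class, which has degree $m$. On restriction to two diagonal blocks, the Euler class is multiplicative and $x_q\mapsto x_q\otimes1+1\otimes x_q$, where $x_q=0$ on a block of size less than $q$.

Fix $\varepsilon$. Put $e=1$ if $\varepsilon=1$, and $e=2$ if $\varepsilon=\mathrm{sgn}$. For $m>e$, it follows that the restriction map
$$H^j(\mathfrak{sl}_m,\mathrm O_m;\varepsilon)\to H^j(\mathfrak{sl}_e\oplus\mathfrak{sl}_{m-e},\mathrm O_e\times\mathrm O_{m-e};\varepsilon)\tag{5.2}$$
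is surjective for all $j$ and injective for $j<2m-1$. Indeed, a nonzero kernel is generated by $x_m$ if $\varepsilon=1$. If $\varepsilon=\mathrm{sgn}$, it is generated by $x_{m-1}$ times the Euler class, in degree $3m-3$.

**Lemma 5.1.** *If $m>e$, then $\mu_\varepsilon(\mathcal A_m^{\{e\}})\ge2m$.*

*Proof.* Twist so that $J(\mathfrak c)=\mathbb C$. Let $P$ have blocks $(e,m-e)$, and put $y=\log\delta_P$. Let $V$ and $\mathcal M$ be the normalized inductions from $P$ of $\delta_P^{1/2}$ and $\delta_P^{1/2}\otimes\mathbb C[y]$.

Constant terms commute with the positive scalars and with multiplication by $\log|\det|$. So (5.1), for $Z=\varnothing$ and $i=e$, is obtained by tensoring its scalar-invariant part
$$0\to\mathbb C\to\mathcal N\xrightarrow{\ \mathrm{CT}_{\{e\}}\ }\mathcal M\to0\tag{5.3}$$
with $\mathbb C[\log|\det|]$. Abbreviate $H_j(\mathfrak{sl}_m,\mathrm O_m;-\otimes\varepsilon)$ to $H_j(-)$. By Lemma 2.1(ii), we must show that $H_j(\mathcal N)=0$ for $j<2m-1$. For this it suffices to identify the connecting map $H_{j+1}(\mathcal M)\to H_j(\mathbb C)$ with a nonzero multiple of the transpose of (5.2).

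For $f\in V$, let $E(f,u)$ be the Eisenstein series of $fe^{uy}$. It converges for $u>0$. For spherical $f\neq0$ it has a simple pole at $u=0$; see [FMT, §2]. Every $f$ is dominated by a spherical vector, so $uE(f,u)$ is always holomorphic at $0$. Hence
$$\Phi(fy^i)=\partial_u^i\bigl(uE(f,u)\bigr)\big|_{u=0}$$
defines a map of modules on $\mathcal M$. By Lemma 4.2 and Proposition 4.3, it takes values in $\mathcal N$ and satisfies $\mathrm{CT}_{\{e\}}\Phi=d/dy$. So $\Phi$ gives a morphism from
$$0\to V\to\mathcal M\xrightarrow{\ d/dy\ }\mathcal M\to0\tag{5.4}$$
to (5.3) which is the identity on the right. On the left it is the residue $V\to\mathbb C$. This functional is nonzero and $\mathrm O_m$-invariant, so it is a nonzero multiple of integration over $\mathrm O_m$.

Write $\mathfrak p\cap\mathfrak{sl}_m=\mathfrak l\oplus\mathfrak a\oplus\mathfrak n$, with $\mathfrak l=\mathfrak{sl}_e\oplus\mathfrak{sl}_{m-e}$ and $\dim\mathfrak a=1$. As in (2.2), the homology sequence of (5.4) is the $(\mathfrak p\cap\mathfrak{sl}_m,K_P)$-homology sequence of
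$$0\to\mathbb C\to\mathbb C[y]\xrightarrow{\ d/dy\ }\mathbb C[y]\to0,$$
twisted by $\varepsilon$. We may discard $\mathfrak n$, since $\mathfrak a$ acts with nonzero weights on $\bigwedge^{>0}\mathfrak n$. The connecting map of (5.4) therefore sends
$$H_{j+1}(\mathcal M)=H_j(\mathfrak l,K_P;\varepsilon)\otimes H_1(\mathfrak a;\mathbb C[y])$$
isomorphically onto the summand $H_j(\mathfrak l,K_P;\varepsilon)\otimes H_0(\mathfrak a;\mathbb C)$ of $H_j(V)$.

Finally, integration is the transpose of the inclusion of the constants in the functions on $P(\mathbb R)\backslash\mathrm{GL}_m(\mathbb R)$. Under Shapiro's lemma, that inclusion induces restriction from $\mathfrak{sl}_m$ to $\mathfrak p\cap\mathfrak{sl}_m$. So on the above summand, integration induces the transpose of (5.2). ∎

**Proposition 5.2.** *For every $Z\subseteq\{1,\dots,m-1\}$, we have $\mu(\mathcal A_m^Z)\ge2|Z|+1$.*

*Proof.* We first show by induction on $m$ that $\mu_\varepsilon(\mathcal A_m)\ge2m-1$. For $m=1$, Lemma 2.1(ii) gives $\mu_1(\mathcal A_1)=1$ and $\mu_{\mathrm{sgn}}(\mathcal A_1)=\infty$.

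Let $m\geq2$. It suffices to bound $\mu_\varepsilon(\mathcal A_m^{\{e,\dots,m-1\}})$. For $e=1$ this module is $\mathcal A_m$. For $e=2$ the quotient of $\mathcal A_m$ by it is $\mathcal A_1\times\mathcal A_{m-1}$, which has $\mu_{\mathrm{sgn}}=\infty$.

If $m=e=2$, the module is $\widehat J(\mathfrak c)$, and the Euler class gives $\mu_{\mathrm{sgn}}=3$. If $m>e$, start from $\mathcal A_m^{\{e\}}$, which has $\mu_\varepsilon\ge 2m$, and permit the cuts $i=m-1,m-2,\dots,e+1$ one at a time. By (5.1), the successive quotients are $\mathcal A_i^{\{e\}}\times\mathcal A_{m-i}$. By Lemmas 2.1 and 5.1 and induction, each has
$$\mu_\varepsilon\ge2i+2(m-i)-1=2m-1 .$$

This proves the proposition when all cuts are permitted. The general case follows by induction on the number $m-1-|Z|$ of forbidden cuts. For $i\notin Z$, the middle term of (5.1) has $\mu\ge2|Z|+3$, and the right term has $\mu\ge2|Z|+2$. Lemma 2.1(i) gives the bound for the left term. ∎

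## 6. The degree bound and proof of the main theorem

Fix a support $\mathfrak c$ with weights $U_n$. Call a link *free* if it joins two characters $|\cdot|^x$ and $|\cdot|^{x+1}$, and no member of $\mathfrak c$ has centre $x+\frac12$. Let $\mathcal F\subseteq\mathcal L$ be the set of free links.

**Lemma 6.1.** *For every $X\subseteq\mathcal L\setminus\mathcal F$, the pair $(X,X\cup\mathcal F)$ is admissible.*

*Proof.* Let $X\subseteq Y\subseteq X\cup\mathcal F$. The operator $M(w_Y,z)$ is a composite of exchanges, one for each pair of segments of $Y$ on which the standard and grouped orders disagree.

The orders agree on two segments of characters, since their weights are disjoint intervals. They also agree on two segments of rank at least two, since these are segments of $X$ as well. It remains to check the hypotheses of Lemma 4.5 when the orders disagree on $I=\{|\cdot|^a,\dots,|\cdot|^b\}$ and a segment $\Delta$ of rank at least two. Let $R$ be the segment of $X$ containing $I$. The disagreement implies that
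$$c(\Delta)\text{ lies weakly between }c(I)\text{ and }c(R).\tag{6.1}$$

In particular, $c(\Delta)$ lies in the convex hull of the interval $B(R)$. Each string of $B(\Delta)$ is disjoint from $B(R)$, so it lies wholly on one side. The $i$-th string has midpoint $c(\Delta)+\lambda_i$. Hence no $\lambda_i$ is zero, and the string lies above $B(R)$ if $\lambda_i>0$ and below it if $\lambda_i<0$. So $\Delta$ has even rank, and (i) holds.

Suppose that $a-\frac12$ is the centre of a member of $\Delta$ and $b+\frac12$ is not. The least centre in $\Delta$ is then at most $a-\frac12$, and the greatest is at most $b-\frac12$. So $c(\Delta)<c(I)$. There is no free link with midpoint $a-\frac12$, so $I$ is the lowest segment of $Y$ inside $R$, and $c(I)\le c(R)$. This contradicts (6.1). The case with the two ends interchanged is symmetric. So (ii) holds. ∎

**Theorem 6.2.** *Every support $\mathfrak c$ with weights $U_n$ satisfies $\mu(\mathcal A_{\mathfrak c})\ge2n-1$.*

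*Proof.* List the subsets $X_1,X_2,\dots$ of $\mathcal L\setminus\mathcal F$ in order of increasing size. The down-sets
$$\{Y:Y\setminus\mathcal F\in\{X_1,\dots,X_p\}\}$$
give a finite filtration of $\mathcal A_{\mathfrak c}$. By Lemma 6.1 and Proposition 4.4, the quotient $Q$ attached to $X=X_p$ is induced from one module for each segment of $X$. For a segment $R$ of characters, this module is $\mathcal A_R^{\mathcal F_R}$, where $\mathcal F_R$ is the set of free links in $R$. For any other segment $\Delta$, it is $\widehat J(\Delta)$. It suffices to show that $\mu(Q)\ge2n-1$, and we do this by Lemma 2.1(iii).

Below, $\Delta$ runs over the segments of $X$ of rank at least two, and $k,\ell,\beta,W$ refer to $\Delta$. Let $C\subseteq U_n$ be the set of weights of the characters in $\mathfrak c$. Then $n=|C|+\sum_\Delta k\ell$.

*The characters.* Let $r$ be the number of maximal intervals in $C$. The complement of $C$ in $U_n$ is a union of $\sum_\Delta k$ strings, so $r\le1+\sum_\Delta k$. Let $b_\Delta\le\ell$ be the number of $\rho\in\Delta$ such that both $c(\rho)-\frac12$ and $c(\rho)+\frac12$ lie in $C$.

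There are $|C|-r$ links between characters, and at most $\sum_\Delta b_\Delta$ of them are not free. There are at least $r$ segments $R$. Proposition 5.2 gives
$$\sum_R\mu(\mathcal A_R^{\mathcal F_R})\ge2|\mathcal F|+r\ge2|C|-1-\sum_\Delta(k+2b_\Delta).\tag{6.2}$$

*The pairs.* For $x\in U_n\setminus B(\Delta)$, define the depth
$$d_\Delta(x)=\min\bigl(\#\{y\in B(\Delta):y<x\},\ \#\{y\in B(\Delta):y>x\}\bigr).$$
Let $G_\Delta$ be its sum over $C$, and $S_\Delta$ its sum over all of $U_n\setminus B(\Delta)$. Between the $i$-th and $(i+1)$-st strings there are $\lambda_{i+1}-\lambda_i-\ell$ integers, each of depth $\ell\min(i,k-i)$. Hence
$$S_\Delta=\ell\sum_{i=1}^{k-1}\min(i,k-i)(\lambda_{i+1}-\lambda_i-\ell)=\ell W-\ell^2\beta.\tag{6.3}$$

Let $\Delta'$ be any other segment of $X$. In either order, $\Delta$ and $\Delta'$ contribute at least $\sum_{x\in B(\Delta')}d_\Delta(x)$ pairs to Lemma 2.1(iii). If $\Delta'$ also has rank at least two, we average this bound with the one obtained by interchanging $\Delta$ and $\Delta'$. The total number of pairs is thus at least
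$$\sum_\Delta\Bigl(G_\Delta+\frac{S_\Delta-G_\Delta}2\Bigr)=\sum_\Delta\frac{S_\Delta+G_\Delta}2.\tag{6.4}$$

*The total.* Add (6.2), (6.4) and the bounds of Lemma 3.1, and substitute (6.3). The terms in $\ell^2$ cancel, leaving
$$\mu(Q)\ge2|C|-1+\sum_\Delta t_\Delta,\qquad t_\Delta=1+\frac{\ell(W+\beta)}2+\frac{G_\Delta}2-k-2b_\Delta .$$

If $b_\Delta=0$, the first bound of Lemma 3.2 gives
$$t_\Delta\ge1+\ell(3k-1)-k=2k\ell+(k-1)(\ell-1).$$
If $b_\Delta>0$, choose $\rho\in\Delta$ with $c(\rho)\pm\frac12\in C$. These two integers have positive depth, because the weights of $\rho$ avoid them and are symmetric about $c(\rho)$. So $G_\Delta\ge2$. Also $c(\rho)\notin\mathbb Z$, so the second bound of Lemma 3.2 gives
$$t_\Delta\ge2+3k\ell-k-2\ell=2k\ell+(k-2)(\ell-1).$$

In both cases $t_\Delta\ge2k\ell$. Therefore $\mu(Q)\ge2|C|-1+2\sum_\Delta k\ell=2n-1$. ∎

*Proof of Theorem 1.1.* The module $\mathcal A(U_n)$ is the direct sum of the $\mathcal A_{\mathfrak c}$, so Theorem 6.2 gives (2.3). Hence $H^{N_n-i}(\Gamma_n;\mathbb C)=0$ for $0\le i<n-1$. The same then holds with rational coefficients. ∎

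## References

[Ar] J. Arthur, *Intertwining operators and residues I. Weighted characters*, J. Funct. Anal. 84 (1989).

[BL] J. Bernstein and E. Lapid, *On the meromorphic continuation of Eisenstein series*, J. Amer. Math. Soc. 37 (2024).

[Bo] A. Borel, *Stable real cohomology of arithmetic groups*, Ann. Sci. École Norm. Sup. 7 (1974).

[BS] A. Borel and J.-P. Serre, *Corners and arithmetic groups*, Comment. Math. Helv. 48 (1973).

[BW] A. Borel and N. Wallach, *Continuous cohomology, discrete subgroups, and representations of reductive groups*, 2nd ed., Amer. Math. Soc., 2000.

[BMP] B. Brück, J. Miller and K. I. Piterman, *Counterexamples to Rognes' connectivity conjecture*, arXiv:2612.16744.

[BMPSW] B. Brück, J. Miller, P. Patzt, R. J. Sroka and J. C. H. Wilson, *On the codimension-two cohomology of* $\mathrm{SL}_n(\mathbb Z)$, arXiv:2204.11967.

[CL] G. Chenevier and J. Lannes, *Automorphic forms and even unimodular lattices*, Springer, 2019.

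[CFP] T. Church, B. Farb and A. Putman, *A stability conjecture for the unstable cohomology of* $\mathrm{SL}_n\mathbb Z$, *mapping class groups, and* $\mathrm{Aut}(F_n)$, Contemp. Math. 620 (2014).

[CP] T. Church and A. Putman, *The codimension-one cohomology of* $\mathrm{SL}_n\mathbb Z$, Geom. Topol. 21 (2017).

[Cl] L. Clozel, *Motifs et formes automorphes: applications du principe de fonctorialité*, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.

[D1] T. Deng, *Vanishing near the virtual cohomological dimension of* $\mathrm{SL}_n(\mathbb Z)$, arXiv:2610.39960.

[D2] T. Deng, *Vanishing near the virtual cohomological dimension of* $\mathrm{Sp}_{2n}(\mathbb Z)$, arXiv:2612.33425.

[Fe] S. Fermigier, *Annulation de la cohomologie cuspidale de sous-groupes de congruence de* $\mathrm{GL}_n(\mathbb Z)$, Math. Ann. 306 (1996).

[F1] J. Franke, *Harmonic analysis in weighted $L_2$-spaces*, Ann. Sci. École Norm. Sup. 31 (1998).

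[F2] J. Franke, *A topological model for some summand of the Eisenstein cohomology of congruence subgroups*, in Eisenstein series and applications, Birkhäuser, 2008.

[FMT] J. Franke, Yu. I. Manin and Yu. Tschinkel, *Rational points of bounded height on Fano varieties*, Invent. Math. 95 (1989).

[FS] J. Franke and J. Schwermer, *A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups*, Math. Ann. 311 (1998).

[GJ] R. Godement and H. Jacquet, *Zeta functions of simple algebras*, Lecture Notes in Math. 260, 1972.

[Ja] H. Jacquet, *On the residual spectrum of* $\mathrm{GL}(n)$, in Lie group representations II, Lecture Notes in Math. 1041, 1984.

[JS] H. Jacquet and J. Shalika, *A non-vanishing theorem for zeta functions of* $\mathrm{GL}_n$, Invent. Math. 38 (1976).

[KV] A. Knapp and D. Vogan, *Cohomological induction and unitary representations*, Princeton Univ. Press, 1995.

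[LS] R. Lee and R. H. Szczarba, *On the homology and cohomology of congruence subgroups*, Invent. Math. 33 (1976).

[Me] J.-F. Mestre, *Formules explicites et minorations de conducteurs de variétés algébriques*, Compositio Math. 58 (1986).

[MW1] C. Mœglin and J.-L. Waldspurger, *Le spectre résiduel de* $\mathrm{GL}(n)$, Ann. Sci. École Norm. Sup. 22 (1989).

[MW2] C. Mœglin and J.-L. Waldspurger, *Spectral decomposition and Eisenstein series*, Cambridge Univ. Press, 1995.

[NP] A. Nair and D. Prasad, *Cohomological representations for real reductive groups*, J. London Math. Soc. 104 (2021).

[Pr] D. Prasad, *Reducible principal series representations, and Langlands parameters for real groups*, arXiv:1705.01445.

[Sp] B. Speh, *Unitary representations of* $\mathrm{GL}(n,\mathbb R)$ *with non-trivial $(\mathfrak g,K)$-cohomology*, Invent. Math. 71 (1983).

[VZ] D. Vogan and G. Zuckerman, *Unitary representations with non-zero cohomology*, Compositio Math. 53 (1984).
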